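\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Mahler measure and zeros on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R06, 15A15, 30C10}

\begin{abstract}
We answer a question of Schinzel by showing that a complex polynomial with a zero on the unit circle has length at least twice its Mahler measure. The result holds in any number of variables, and follows from an extension of Schinzel's determinant inequality to complex matrices. We also show that a polynomial of degree $n$ with $k$ zeros on the unit circle has supremum norm at least $2^{k/n}$ times its Mahler measure, and that this factor is asymptotically best possible for every limiting value of $k/n$.
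\end{abstract}
\maketitle

\section{Introduction}

A basic way to relate the zeros of a polynomial to its coefficients is to compare its Mahler measure with its norms. For
\[P(z)=\sum_{j=0}^n a_jz^j=a_n\prod_{j=1}^n(z-\alpha_j)\in\C[z],\]
the Mahler measure and the length of $P$ are
\[M(P)=\abs{a_n}\prod_{j=1}^n\max\{1,\abs{\alpha_j}\},\qquad L(P)=\sum_{j=0}^n\abs{a_j}.\]
The classical inequality $M(P)\le L(P)$ is nearly an equality when one coefficient is much larger than the others. Such a polynomial cannot vanish on the unit circle $\T$, so one expects a better inequality when a zero lies there.

In his work on the reduced length of polynomials, Schinzel~\cite{Sch08} asked whether
\begin{equation}\label{question}
L(P)\ge 2M(P)
\end{equation}
for every $P\in\C[z]$ with a zero on $\T$. The question was studied by Dobrowolski~\cite{Do}, who obtained partial results. To our knowledge, the best constant known for all such polynomials is $\sqrt2$. It can be read off from Landau's inequality $M(P)^2\le\sum\abs{a_j}^2$, because a zero on $\T$ forces $\abs{a_j}\le L(P)/2$ for every $j$.

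Our main theorem answers Schinzel's question. It applies to polynomials in several variables, for which the definitions are recalled in section~\ref{secdef}.

\begin{thm}\label{mainthm}
Every nonzero polynomial $P\in\C[z_1,\dots,z_d]$ satisfies
\[2M(P)\le L(P)+\min_{z\in\T^d}\abs{P(z)}.\]
In particular, if $P$ has a zero on $\T^d$, then $L(P)\ge 2M(P)$.
\end{thm}

The inequality is sharp. If $P(z)=1-\sum_{j=1}^np_jz^j$ with $p_j\ge0$ and $t=\sum p_j\le1$, then $P$ has no zeros in the open unit disk, so $M(P)=1$, while $L(P)=1+t$ and $\min_\T\abs{P}=1-t$. The choice $t=1$ gives equality in~\eqref{question}.

We prove the theorem by bounding the minors of a large Toeplitz matrix formed from the coefficients of $P$. For a square matrix $X=(x_{ij})$ with real entries, Schinzel~\cite{Sch78} showed that
\begin{equation}\label{detineq}
\abs{\det X}\le\prod_i\frac12\Bigl(\sum_j\abs{x_{ij}}+\Bigl|\sum_jx_{ij}\Bigr|\Bigr);
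\end{equation}
see~\cite{JN} for a refinement and~\cite{AV} for a version for exterior products. The main new step here is to prove~\eqref{detineq} for complex entries, with no loss in the constant. The complex case is needed even when $P$ has real coefficients, since we must first rotate a zero of $P$ to the point $1$.

Theorem~\ref{mainthm} applies to all multiples of a polynomial at once. The reduced length $l(P)$ of $P\in\C[z]$ is the infimum of $L(PG)$ over all monic $G\in\C[z]$. It was introduced, for real polynomials, by Dubickas~\cite{Du} in the study of fractional parts of powers of algebraic numbers. Since $M(PG)\ge M(P)$ for monic $G$, we obtain the following.

\begin{cor}
If a nonzero polynomial $P\in\C[z]$ has a zero on $\T$, then $l(P)\ge2M(P)$. In particular, every monic multiple of the minimal polynomial of a Salem number $\tau$ has length at least $2\tau$.
\end{cor}

The case of several variables has a dynamical interpretation. A nonzero $P\in\Z[z_1,\dots,z_d]$ defines an action of $\Z^d$ on the compact group dual to $\Z[z_1^{\pm1},\dots,z_d^{\pm1}]/(P)$. This action has entropy $\log M(P)$ by~\cite{LSW}, and it is expansive exactly when $P$ has no zero on $\T^d$ (see~\cite{Schmidt}). Thus large entropy forces expansiveness.

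\begin{cor}
If the action defined by $P$ has entropy greater than $\log(L(P)/2)$, then it is expansive.
\end{cor}

As the example $z^n-1$ shows, additional zeros on $\T$ do not improve the constant in~\eqref{question}. The situation is different for the norm $\norm{P}=\max_\T\abs{P}$. For $1\le k\le n$, let $K(n,k)$ be the infimum of $\norm{P}/M(P)$ over polynomials of degree $n$ with at least $k$ zeros on $\T$, counted with multiplicity. Equivalently, $K(n,k)$ is the least norm of a monic polynomial with these properties. The problem of estimating it comes from Tur\'an's power sum method. Hal\'asz~\cite{Ha} proved that $K(n,1)\le e^{2/n}$, and Lachance, Saff and Varga~\cite{LSV} determined $K(n,1)$ exactly. Totik and Varj\'u~\cite{TV} showed that $K(n,k)\ge1+ck/n$ for an absolute constant $c>0$. The order $k/n$ is correct, and there are analogous results on smooth curves; see~\cite{AB} and~\cite{To}. We determine the asymptotic value of $K(n,k)$.

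\begin{thm}\label{supthm}
If $P\in\C[z]$ has degree $n\ge1$ and has at least $k$ zeros on $\T$, then
\[\norm{P}\ge2^{k/n}M(P).\]
Moreover, $K(n,k)=2^{k/n}+o(1)$ as $n\to\infty$, uniformly for $1\le k\le n$.
\end{thm}

It follows that the best constant in the bound of Totik and Varj\'u is $c=\log2$.

Section~\ref{secdef} contains notation and some classical facts. We prove Theorem~\ref{mainthm} in section~\ref{secmain}, using the determinant inequality that is established in section~\ref{secdet}. The lower bound in Theorem~\ref{supthm} is proved in section~\ref{secsup}, and the matching upper bound in section~\ref{secupper}.

\section{Definitions}\label{secdef}

For $j\in\Z^d$ we write $z^j=z_1^{j_1}\cdots z_d^{j_d}$. Let $m$ be the Haar probability measure on $\T^d$. If $P=\sum_ja_jz^j$ is a nonzero polynomial, then $\log\abs{P}$ is integrable with respect to $m$, and we set
\[M(P)=\exp\left(\int_{\T^d}\log\abs{P}\,dm\right),\qquad L(P)=\sum_j\abs{a_j}.\]
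For $d=1$ this agrees with the earlier definition, by Jensen's formula. In that case $M(P)\ge\abs{P(0)}$, with equality when $P$ has no zeros in the open unit disk.

For a complex vector $x=(x_j)$ we put
\[\norm{x}_1=\sum_j\abs{x_j},\qquad \delta(x)=\frac12\Bigl(\norm{x}_1+\Bigl|\sum_jx_j\Bigr|\Bigr).\]
We call $x$ \emph{admissible} if $\sum_jx_j=0$ and $\norm{x}_1\le2$. Each entry of an admissible vector is minus the sum of the others, so
\begin{equation}\label{entrybound}
\abs{x_j}\le1\quad\text{for all } j.
\end{equation}

The link between Mahler measure and determinants is the following classical inequality, which is the elementary half of Szeg\H{o}'s theorem on Toeplitz determinants (see~\cite{GS}). We include the proof.

\begin{lemma}\label{gramlem}
Let $P\in\C[z_1,\dots,z_d]$ be nonzero, let $\Lambda\subset\Z^d$ have $N$ elements, and let $G$ be the Gram matrix in $L^2(m)$ of the functions $z^iP$ with $i\in\Lambda$. Then $\det G\ge M(P)^{2N}$.
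\end{lemma}

\begin{proof}
Consider the Hermitian form $Q\mapsto\int\abs{PQ}^2dm$ on the span of the monomials $z^i$ with $i\in\Lambda$. Choose a basis $Q_1,\dots,Q_N$ of this space which is orthonormal in $L^2(m)$ and diagonalizes the form. Then
\[\det G=\prod_{\nu=1}^N\int\abs{P}^2\abs{Q_\nu}^2\,dm.\]
The $Q_\nu$ are obtained from the monomials by a unitary matrix, so $\sum_\nu\abs{Q_\nu}^2=N$ everywhere on $\T^d$. Applying Jensen's inequality to each probability measure $\abs{Q_\nu}^2dm$ gives
\[\log\det G\ge\sum_{\nu=1}^N\int\abs{Q_\nu}^2\log\abs{P}^2\,dm=2N\log M(P).\qedhere\]
\end{proof}

Finally, let $\mathcal P_{n,k}$ be the set of monic polynomials of degree $n$ with all zeros in the closed unit disk and at least $k$ zeros on $\T$. This set is compact, and each of its members has Mahler measure $1$. If $\abs{\alpha}>1$, then replacing a factor $z-\alpha$ of a polynomial by $1-\overline{\alpha}z$ preserves its degree, its modulus on $\T$, and its zeros on $\T$. Doing this for every zero outside the closed disk and dividing by the leading coefficient, we see that
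\begin{equation}\label{Kmin}
K(n,k)=\min_{P\in\mathcal P_{n,k}}\norm{P}.
\end{equation}
Every monic polynomial has $M(P)\ge1$, so this also justifies the description of $K(n,k)$ as a least norm.

\section{Proof of Theorem~\ref{mainthm}}\label{secmain}

We use the complex case of~\eqref{detineq}, which is Theorem~\ref{detthm} below. Let $\zeta\in\T^d$ be a point where $\abs{P}$ is least. Replacing $P(z)$ by $P(\zeta_1z_1,\dots,\zeta_dz_d)$ changes neither $L(P)$ nor $M(P)$, so we may assume that $\zeta=(1,\dots,1)$. Write $P=\sum a_jz^j$, where $a_j=0$ unless $j\in\{0,\dots,n\}^d$, and put
\[\Delta=\frac12\Bigl(\sum_j\abs{a_j}+\Bigl|\sum_ja_j\Bigr|\Bigr).\]
We must show that $M(P)\le\Delta$.

For a positive integer $\ell$, let
\[\Lambda=\{1,\dots,\ell\}^d,\qquad\Lambda'=\{1,\dots,\ell+n\}^d,\]
and let $N=\ell^d$ and $N'=(\ell+n)^d$. Consider the $N\times N'$ matrix
\[Y=(a_{j-i})_{i\in\Lambda,\ j\in\Lambda'}.\]
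Row $i$ of $Y$ lists all the coefficients of $z^iP$, so $YY^*$ is the Gram matrix of Lemma~\ref{gramlem}.

Let $X$ be an $N\times N$ submatrix of $Y$. A row $x$ of $X$ consists of the numbers $a_j$ with $j$ in some set $J\subset\Z^d$. By the triangle inequality,
\[2\delta(x)=\sum_{j\in J}\abs{a_j}+\Bigl|\sum_{j\in J}a_j\Bigr|\le\sum_{j\in J}\abs{a_j}+\sum_{j\notin J}\abs{a_j}+\Bigl|\sum_ja_j\Bigr|=2\Delta.\]
Theorem~\ref{detthm} therefore gives $\abs{\det X}\le\Delta^N$. Combining this with Lemma~\ref{gramlem} and the Cauchy--Binet formula, we find that
\[M(P)^{2N}\le\det(YY^*)=\sum_X\abs{\det X}^2\le\binom{N'}{N}\Delta^{2N}.\]
As $\ell\to\infty$ with $n$ and $d$ fixed,
\[\log\binom{N'}{N}\le(N'-N)\log N'=O(\ell^{d-1}\log\ell)=o(N).\]
Taking $2N$th roots and letting $\ell\to\infty$ gives $M(P)\le\Delta$, as required. \qed

\section{Determinants with complex entries}\label{secdet}

It remains to prove the bound on minors used above.

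\begin{thm}\label{detthm}
If $X$ is an $N\times N$ complex matrix with rows $x^{(1)},\dots,x^{(N)}$, then
\[\abs{\det X}\le\prod_{i=1}^N\delta\bigl(x^{(i)}\bigr).\]
\end{thm}

Over the real numbers, every admissible vector is a convex combination of differences of two standard basis vectors, and this reduces~\eqref{detineq} to a statement about incidence matrices of graphs; compare~\cite{AV}. Over the complex numbers there are further extreme points, such as $\frac23(1,e^{2\pi i/3},e^{4\pi i/3})$. However, the usual proof of Carath\'eodory's theorem shows that three nonzero entries always suffice. This is just sparse enough to allow a step of Gaussian elimination which preserves admissibility. We record these two facts as lemmas.

\begin{lemma}\label{sparselem}
Every admissible vector is a convex combination of admissible vectors with at most three nonzero entries.
\end{lemma}

\begin{proof}
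We use induction on the size of the support $S$ of the admissible vector $x$. Suppose that $\abs{S}\ge4$. The conditions
\[\sum_{j\in S}t_jx_j=0,\qquad\sum_{j\in S}t_j\abs{x_j}=0\]
are three real linear equations in the real unknowns $t_j$, so they have a nonzero solution. By the second condition, the $t_j$ take both positive and negative values. Hence the real numbers $s$ such that $1+st_j\ge0$ for all $j\in S$ form a compact interval $[s_-,s_+]$ with $s_-<0<s_+$.

For $s$ in this interval, let $x(s)$ have entries $(1+st_j)x_j$ for $j\in S$ and $0$ elsewhere. Its entries sum to zero and $\norm{x(s)}_1=\norm{x}_1$, so it is admissible. The vector $x=x(0)$ is a convex combination of $x(s_-)$ and $x(s_+)$, and both have smaller support than $x$.
\end{proof}

\begin{lemma}\label{elimlem}
If $x$ and $y$ are admissible and $c$ is an index, then $x_cy-y_cx$ is admissible, and its entry in position $c$ is zero.
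\end{lemma}

\begin{proof}
The entries of $x_cy-y_cx$ sum to zero, and the entry in position $c$ vanishes. Summing over the other positions gives
\begin{align*}
\norm{x_cy-y_cx}_1&\le\abs{x_c}\bigl(2-\abs{y_c}\bigr)+\abs{y_c}\bigl(2-\abs{x_c}\bigr)\\
&=2-2\bigl(1-\abs{x_c}\bigr)\bigl(1-\abs{y_c}\bigr),
\end{align*}
which is at most $2$ by~\eqref{entrybound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{detthm}]
Let $B$ be an $N\times(N+1)$ matrix in which every row sums to zero. Each column of $B$ is minus the sum of the others, so all $N\times N$ minors of $B$ have the same absolute value. Call this value $D(B)$. We claim that
\begin{equation}\label{claim}
D(B)\le1\quad\text{if all rows of $B$ are admissible.}
\end{equation}
This implies the theorem. Indeed, we may assume that no row of $X$ is zero, and then scale the rows so that $\delta(x^{(i)})=1$. Appending to each row the negative of its sum gives a matrix $B$ with admissible rows and $D(B)=\abs{\det X}$.

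We prove~\eqref{claim} by induction on $N$. The case $N=1$ is~\eqref{entrybound}, so let $N\ge2$. When all rows but one are fixed, $D(B)$ is the absolute value of a linear function of the remaining row, and is therefore convex in that row. By Lemma~\ref{sparselem}, we may replace the rows one at a time, without decreasing $D(B)$, by admissible rows with at most three nonzero entries.

The matrix now has at most $3N$ nonzero entries and has $N+1$ columns. Hence some column $c$ has at most two nonzero entries. Fix another column $c'$, and compute $D(B)$ from the minor which omits $c'$. If column $c$ is zero, then $D(B)=0$. Otherwise there are two different rows $x$ and $y$ such that $x_c\ne0$ and every other row vanishes in column $c$; we allow $y_c=0$.

Replace the row $y$ by $x_cy-y_cx$. This multiplies the minor by $x_c$, and leaves $x_c$ as the only nonzero entry of column $c$. Let $B'$ be the $(N-1)\times N$ matrix obtained by then deleting the row $x$ and the column $c$. Expanding the minor along column $c$, we obtain
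\[\abs{x_c}D(B)=\abs{x_c}D(B').\]
Here the rows of $B'$ are admissible, by Lemma~\ref{elimlem} and because only zero entries have been deleted from them. The induction hypothesis gives $D(B)=D(B')\le1$.
\end{proof}

\section{Lower bounds for the supremum norm}\label{secsup}

In this section we prove the first assertion of Theorem~\ref{supthm}. Near each zero on $\T$, we compare $\abs{P}$ with a sine function. The comparison is a form of a lemma of M.~Riesz. We derive it from the Bernstein--Szeg\H{o} inequality~\cite[Section~5.1]{BE}, which states that a real trigonometric polynomial $T$ of degree at most $n$ with $\abs{T}\le1$ satisfies $(T')^2+n^2T^2\le n^2$.

\begin{lemma}\label{sinelem}
If $P$ has degree $n\ge1$ and $P(e^{i\theta_0})=0$, then
\[\bigl|P(e^{i\theta})\bigr|\le\norm{P}\sin\frac{n\abs{\theta-\theta_0}}{2}\qquad\text{for }\abs{\theta-\theta_0}\le\frac\pi n.\]
\end{lemma}

\begin{proof}
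Apply the Bernstein--Szeg\H{o} inequality to
\[T(\theta)=1-\frac{2\bigl|P(e^{i\theta})\bigr|^2}{\norm{P}^2}.\]
The continuous function $\arccos T$ has derivative at most $n$ in absolute value wherever $\abs{T}<1$, so it is Lipschitz with constant $n$. It vanishes at $\theta_0$. Thus $T(\theta)\ge\cos(n(\theta-\theta_0))$ in the stated range, which is the desired inequality.
\end{proof}

For a general polynomial, the arcs supplied by Lemma~\ref{sinelem} may overlap. The familiar device of moving two zeros apart shows that they cannot overlap for an extremal polynomial.

\begin{lemma}\label{seplem}
Let $P\in\mathcal P_{n,k}$ attain the minimum in~\eqref{Kmin}. Then the zeros of $P$ on $\T$ are simple, and any two are at angular distance at least $2\pi/n$.
\end{lemma}

\begin{proof}
Suppose not. Then $n\ge2$ and $P=P_\beta$ for some $0\le\beta<\pi/n$, where
\[P_t(z)=\bigl(z-e^{i(\gamma+t)}\bigr)\bigl(z-e^{i(\gamma-t)}\bigr)R(z)\]
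for a real number $\gamma$ and a polynomial $R$. We have $P_t\in\mathcal P_{n,k}$ for all real $t$, and
\[\bigl|P_t(e^{i(\gamma+\theta)})\bigr|=2\abs{\cos\theta-\cos t}\,\bigl|R(e^{i(\gamma+\theta)})\bigr|.\]
By Lemma~\ref{sinelem}, $|P(e^{i(\gamma+\theta)})|<\norm{P}$ for $\abs{\theta}\le\beta$. By continuity, the same holds for $\abs{\theta}\le\beta_1$ with some $\beta_1\in(\beta,\pi)$. If $t\in(\beta,\beta_1)$ is close enough to $\beta$, then $\abs{P_t}<\norm{P}$ on this closed arc as well. For $\beta_1\le\abs{\theta}\le\pi$, we have
\[0<\frac{\cos t-\cos\theta}{\cos\beta-\cos\theta}<1,\]
so $\abs{P_t}<\norm{P}$ on the rest of $\T$. Hence $\norm{P_t}<\norm{P}$, a contradiction.
\end{proof}

Now let $P$ be as in Lemma~\ref{seplem}. The open arcs of length $2\pi/n$ centered at $k$ of its zeros on $\T$ are disjoint. We use Lemma~\ref{sinelem} on these arcs and the bound $\abs{P}\le\norm{P}$ elsewhere. Since $M(P)=1$, this gives
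\begin{align*}
-\log K(n,k)&=\frac1{2\pi}\int_0^{2\pi}\log\frac{\bigl|P(e^{i\theta})\bigr|}{\norm{P}}\,d\theta\\
&\le\frac{k}{2\pi}\int_{-\pi/n}^{\pi/n}\log\sin\frac{n\abs{\theta}}2\,d\theta=-\frac kn\log2.
\end{align*}
Thus $K(n,k)\ge2^{k/n}$, which is the first assertion of Theorem~\ref{supthm}.

\section{Upper bounds}\label{secupper}

By the lower bound just proved and a passage to subsequences, the second assertion of Theorem~\ref{supthm} follows from the next proposition.

\begin{proposition}
Along any sequence of pairs $(n,k)$ with $1\le k\le n$, $n\to\infty$ and $k/n\to\alpha$, we have $\limsup K(n,k)\le2^\alpha$.
\end{proposition}

\begin{proof}
The polynomial $z^n-1$ shows that $K(n,k)\le2$, so we may assume that $\alpha<1$. We construct a polynomial $A(z)+z^NB(z)$ whose two terms have nearly equal size on an arc. It will have many zeros very close to that arc, and we then move those zeros onto $\T$.

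Fix $\alpha<\alpha'<\beta<1$ and $0<\eta<1$. Let $I\subset(0,2\pi)$ be a closed interval of length $2\pi\alpha'$. Choose a continuous function $a\colon\T\to[\frac12,1]$ such that $a(e^{i\theta})=\frac12$ for $\theta\in I$, and $a=1$ outside an arc of length $2\pi\beta$.

We approximate $a^2$ uniformly by a positive trigonometric polynomial. By the Fej\'er--Riesz theorem, the latter equals $\abs{A}^2$ on $\T$ for a polynomial $A$ with no zeros in the closed unit disk. We also approximate $1-a$ by a trigonometric polynomial, and multiply by a power of $z$ to obtain a polynomial $B$. In this way we can arrange that
\[e^{-\eta}a\le\abs{A}\le e^{\eta}a,\qquad\bigl|\abs{B}-(1-a)\bigr|\le\frac\eta4\qquad\text{on }\T.\]
It follows that $\abs{A}+\abs{B}\le e^\eta+\eta/4\le e^{2\eta}$ on $\T$, that $\abs{A(0)}=M(A)\ge e^{-\eta}2^{-\beta}$, and that
\begin{equation}\label{ratio}
\left|\log\left|\frac{B(e^{i\theta})}{A(e^{i\theta})}\right|\right|\le2\eta\qquad\text{for }\theta\in I.
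\end{equation}
For large $n$, put $N=n-\deg B$ and $P(z)=A(z)+z^NB(z)$. Then $P$ has degree $n$, and
\begin{equation}\label{Pbounds}
\norm{P}\le e^{2\eta},\qquad M(P)\ge\abs{P(0)}\ge e^{-\eta}2^{-\beta}.
\end{equation}

We next locate zeros of $P$. By~\eqref{ratio}, there is a thin open rectangle $U$, containing the segment $iI$ and contained in the strip $0<\operatorname{Im}w<2\pi$, on which
\[-\frac{B(e^w)}{A(e^w)}=e^{g(w)}\]
for a bounded holomorphic function $g$ with $\abs{\operatorname{Re}g}\le3\eta$. Neither $U$ nor $g$ depends on $n$. On $U$ we have
\[P(e^w)=A(e^w)\bigl(1-e^{Nw+g(w)}\bigr).\]
Let $C=1+\sup_U\abs{g}$. When $N$ is large, $U$ contains the disk $\abs{w-2\pi ij/N}\le C/N$ for every integer $j$ with $2\pi j/N\in I$. By Rouch\'e's theorem, this disk contains a point $w_j$ with
\[Nw_j+g(w_j)=2\pi ij.\]
The points $w_j$ are distinct, the exponential function is injective on $U$, and $\abs{\operatorname{Re}w_j}\le3\eta/N$. Thus $P$ has at least $\alpha'N-1$ zeros $re^{i\varphi}$ with $\abs{\log r}\le3\eta/N$. For large $n$ we have $k\le\alpha'N-1$.

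Choose $k$ of these zeros, and form a polynomial $Q$ by replacing each corresponding factor $z-re^{i\varphi}$ of $P$ by $\sqrt r\,(z-e^{i\varphi})$. Then $Q$ has degree $n$ and at least $k$ zeros on $\T$. The identity
\[\bigl|z-re^{i\varphi}\bigr|^2=(1-r)^2+r\bigl|z-e^{i\varphi}\bigr|^2\qquad(z\in\T)\]
shows that $\norm{Q}\le\norm{P}$. Each replacement multiplies the Mahler measure by $\sqrt r/\max\{1,r\}=e^{-\abs{\log r}/2}$. Since $k\le N$, we get $M(Q)\ge e^{-2\eta}M(P)$. Together with~\eqref{Pbounds}, this gives
\[K(n,k)\le\frac{\norm{Q}}{M(Q)}\le e^{5\eta}2^\beta\]
for all large $n$ in the sequence. Letting $\eta\to0$ and $\beta\to\alpha$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV}
S.~Akhtari and J.~D. Vaaler, \emph{A bound for the exterior product of $S$-units}, Algebra Number Theory \textbf{18} (2024).

\bibitem{AB}
V.~V. Andrievskii and H.-P. Blatt, \emph{Polynomials with prescribed zeros on an analytic curve}, Acta Math. Hungar. \textbf{128} (2010), 221--238.

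\bibitem{BE}
P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Graduate Texts in Mathematics, vol.~161, Springer-Verlag, New York, 1995.

\bibitem{Do}
E.~Dobrowolski, \emph{On a question of Schinzel about the length and Mahler's measure of polynomials that have a zero on the unit circle}, Acta Arith. \textbf{155} (2012), 453--463.

\bibitem{Du}
A.~Dubickas, \emph{Arithmetical properties of powers of algebraic numbers}, Bull. London Math. Soc. \textbf{38} (2006), 70--80.

\bibitem{GS}
U.~Grenander and G.~Szeg\H{o}, \emph{Toeplitz forms and their applications}, University of California Press, Berkeley, 1958.

\bibitem{Ha}
G.~Hal\'asz, \emph{On the first and second main theorem in Tur\'an's theory of power sums}, Studies in pure mathematics, Birkh\"auser, Basel, 1983, pp.~259--269.

\bibitem{JN}
C.~R. Johnson and M.~Newman, \emph{A surprising determinantal inequality for real matrices}, Math. Ann. \textbf{247} (1980), 179--185.

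\bibitem{LSV}
M.~Lachance, E.~B. Saff, and R.~S. Varga, \emph{Inequalities for polynomials with a prescribed zero}, Math. Z. \textbf{168} (1979), 105--116.

\bibitem{LSW}
D.~Lind, K.~Schmidt, and T.~Ward, \emph{Mahler measure and entropy for commuting automorphisms of compact groups}, Invent. Math. \textbf{101} (1990), 593--629.

\bibitem{Sch78}
A.~Schinzel, \emph{An inequality for determinants with real entries}, Colloq. Math. \textbf{38} (1978), 319--321.

\bibitem{Sch08}
\bysame, \emph{The reduced length of a polynomial with complex or real coefficients}, Acta Arith. \textbf{133} (2008), 73--81.

\bibitem{Schmidt}
K.~Schmidt, \emph{Dynamical systems of algebraic origin}, Progress in Mathematics, vol.~128, Birkh\"auser, Basel, 1995.

\bibitem{To}
V.~Totik, \emph{Polynomials with zeros and small norm on curves}, Proc. Amer. Math. Soc. \textbf{140} (2012), no.~10, 3531--3539.

\bibitem{TV}
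V.~Totik and P.~P. Varj\'u, \emph{Polynomials with prescribed zeros and small norm}, Acta Sci. Math. (Szeged) \textbf{73} (2007), 593--611.

\end{thebibliography}

\end{document}
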